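\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\Ga}{{\mathbb{G}_a}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\cl}{\overline{\Gamma}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\title[The separating variety via translation of polynomials]{The separating variety for the basic $\Ga$-actions via translation of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dufresne and Kohls found the irreducible components of the separating variety
for the indecomposable representation of dimension $n+1$ of the additive group
in characteristic zero. Besides the closure of the graph, there is one further
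component exactly when $n=6,10,14,\ldots$, and its dimension is $n+1$. We give
a short, self-contained proof in which the group acts by translating
polynomials in one variable. The invariants we need all come from the apolar
pairing, and the closure of the graph is read off from one explicit basis.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kk$ is an algebraically closed field of characteristic zero.
Suppose that the additive group $\Ga=(\kk,+)$ acts linearly and rationally on
a finite dimensional vector space $V$. The action defines two equivalence
relations on $V$, the \emph{graph} and the \emph{separating variety}:
\begin{align*}
\Gamma&:=\{(a,t*a)\mid a\in V,\ t\in\Ga\},\\
\s&:=\{(a,b)\in V\times V\mid g(a)=g(b)\text{ for every }g\in\kk[V]^{\Ga}\}.
\end{align*}
The second is closed and contains the first, so $\cl\subseteq\s$. The
separating variety goes back to Kemper's work on computing the invariants of
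reductive groups (see \cite{Kemper}).

The indecomposable representations of $\Ga$ are called the \emph{basic
actions}. For these, Dufresne and Kohls determined the irreducible components
of $\s$ (see \cite[Theorem 3.2]{DKo}). Their proof has two substantial parts.
The first, taken from Elmer and Kohls, describes the restriction of the
invariant ring to a certain subspace (see \cite[Proposition 3.1]{EK}). It uses
Roberts' isomorphism with the covariants of $\SL_2$, and a cubic invariant
whose restriction is computed with Zeilberger's algorithm. The second
describes $\cl$. It solves linear systems with factorial entries by means of
binomial identities, and then passes to $\mathbb{C}$ to take Euclidean limits.

The closest later work is that of Dufresne and Kraft, who gave a more
conceptual proof, valid for all representations (see \cite[Sections 6 and 7,
Theorem 7.5]{DKr}). They extend the action to $\SL_2$, use covariants to
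compare the quotient morphism with the quotient of the zero weight space by
the Weyl group, and study $\cl$ through points with values in formal Laurent
series. Explicit separating sets for all representations appear in \cite{DES}.

Our aim is a simpler proof of the theorem of Dufresne and Kohls. It needs no
representation theory or invariant theory of $\SL_2$, no binomial sums, and no
change of field. In particular, we never describe the restrictions of
\emph{all} invariants, as both earlier proofs do. A few explicit invariants
bound $\s$ from above, and the transitivity of $\s$ shows that the bound is
attained. Beyond elementary facts on dimension, the only result quoted in the
proof of the theorem is that the projection $\PP^1\times Y\to Y$ is a closed
map for every variety $Y$ (see \cite[Theorem 14.1]{Eisenbud}).

Section \ref{sec:slice} recalls, with its proof, how a local slice separates
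orbits. In Section \ref{sec:basic}, we obtain the upper bound (Proposition
\ref{prop:upper}), state the description of $\cl$ (Proposition
\ref{prop:closure}), and deduce the theorem (Theorem \ref{thm:main}). The
description of $\cl$ is proved in Section \ref{sec:closure}.

\section{Separation by a local slice}\label{sec:slice}

The following lemma is standard (compare \cite{vdE} and
\cite[Proposition 2.1]{DKo}).

\begin{lem}\label{lem:slice}
Let $f\in\kk[V]^{\Ga}$ and $s\in\kk[V]$ satisfy $s(t*p)=s(p)-tf(p)$ for all
$t\in\Ga$ and $p\in V$. If $(a,b)\in\s$ and $f(a)\neq0$, then
$(a,b)\in\Gamma$.
\end{lem}

\begin{proof}
On the dense open set where $f\ne0$, the map $\pi(p):=\frac{s(p)}{f(p)}*p$ is
constant along orbits. As $t*p$ is polynomial in $t$ and $p$, the coordinates
of $f^N\pi$ are polynomials for large $N$, and by density they are invariants.
Since $f(a)=f(b)\neq0$, we get $\pi(a)=\pi(b)$. This point lies in the orbits
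of both $a$ and $b$.
\end{proof}

\section{The basic actions as translations}\label{sec:basic}

Let $V_n\subseteq\kk[z]$ be the space of polynomials of degree at most $n$,
with the action
\[
(t*p)(z):=p(z+t).
\]
In the coordinates $x_k(p):=p^{(n-k)}(0)$, $0\le k\le n$, Taylor's formula
reads $x_k(t*p)=\sum_{i=0}^k\frac{t^{k-i}}{(k-i)!}x_i(p)$. This is the basic
action of dimension $n+1$, in the coordinates of \cite{DKo}. We take $V=V_n$
and put $m:=\lfloor n/2\rfloor$. If $n=2m$, then the subspace
$V_m\subseteq V_n$ is given by $x_0=\cdots=x_{m-1}=0$, and $x_m(p)$ is $m!$
times the coefficient of $z^m$ in $p$.

For $p,q\in V_{2d}$, the classical \emph{apolar pairing} (see \cite{GY}) is
\[
\langle p,q\rangle_{2d}:=\sum_{i=0}^{2d}(-1)^i\,p^{(i)}q^{(2d-i)}.
\]
Its derivative telescopes to $pq^{(2d+1)}+p^{(2d+1)}q=0$, so it is a constant.
Comparing its values at $z=t$ and $z=0$ gives
\begin{equation}\label{eq:inv}
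\langle t*p,t*q\rangle_{2d}=\langle p,q\rangle_{2d}.
\end{equation}
If $p$ and $q$ have degree at most $d$, only the middle term remains:
\begin{equation}\label{eq:middle}
\langle p,q\rangle_{2d}=(-1)^d\,p^{(d)}q^{(d)}\quad\text{ for }p,q\in V_d.
\end{equation}

\begin{prop}\label{prop:upper}
Let $(a,b)\in\s$.
\begin{itemize}
\item[(a)] If $(a,b)\notin V_m\times V_m$, then $(a,b)\in\Gamma$.
\item[(b)] If $(a,b)\in V_m\times V_m$ and $n=2m$, then $x_m(b)=\pm x_m(a)$.
If moreover $m$ is even, then $x_m(b)=x_m(a)$.
\end{itemize}
\end{prop}

\begin{proof}
(a) By symmetry, assume $d:=\deg a>m$. Then $2d\geq n+1$, so for $p\in V_n$ we
may define
\[
f(p):=\langle p,p\rangle_{2d},\qquad s(p):=\langle zp,p\rangle_{2d}.
\]
By \eqref{eq:inv}, $f$ is an invariant and
$s(t*p)=\langle(z-t)p,p\rangle_{2d}=s(p)-tf(p)$. By \eqref{eq:middle},
$f(a)\neq0$, so Lemma \ref{lem:slice} applies.

(b) By \eqref{eq:middle}, the invariant $\langle p,p\rangle_{2m}$ restricts to
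$(-1)^mx_m^2$ on $V_m$, which gives the first claim. For the second, consider
\[
h(p):=\det\big(\langle p,z^{i+j}\rangle_{2m}\big)_{i,j=0,\ldots,m}.
\]
This is the Gram determinant of the bilinear form
$(q,r)\mapsto\langle p,qr\rangle_{2m}$ on $V_m$ in the basis $(z^i)$. By
\eqref{eq:inv}, $h(t*p)$ is the Gram determinant of the same form in the basis
$((z-t)^i)$. The change of basis is unitriangular, so $h$ is an invariant. For
$p\in V_m$, formula \eqref{eq:middle} shows that the entries with $i+j<m$
vanish, and that those with $i+j=m$ equal $(-1)^m m!\,x_m(p)$. Thus $h$
restricts to a nonzero scalar multiple of $x_m^{m+1}$ on $V_m$. When $m$ is
even, the values of $x_m^2$ and of the odd power $x_m^{m+1}$ determine that
of $x_m$.
\end{proof}

\begin{rmk}
None of these functions is new. For $d<n$, the functions $f$ and $s$ are
scalar multiples of the polynomials $f_{n-d}$ and $s_{n-d}$ of \cite{EK}, and
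$h$ is a scalar multiple of Sylvester's catalecticant.
\end{rmk}

Define a linear subspace of $V_n\times V_n$ by
\[
L:=\begin{cases}
V_m\times V_m&\text{if }n=2m+1,\\
\{(a,b)\in V_m\times V_m\mid x_m(b)=(-1)^mx_m(a)\}&\text{if }n=2m.
\end{cases}
\]
The next statement corresponds to \cite[Proposition 3.1]{DKo}. We prove it in
Section \ref{sec:closure}.

\begin{prop}\label{prop:closure}
We have $\cl=\Gamma\cup L$.
\end{prop}

For $n\geq1$, the variety $\cl$ is irreducible of dimension $n+2$. Indeed,
$\Gamma$ is the image of $\Ga\times V_n$ under $(t,p)\mapsto(p,t*p)$, and this
map is injective on the open set where $p$ is not constant.

\begin{thm}[Dufresne and Kohls]\label{thm:main}\leavevmode
\begin{itemize}
\item[(a)] We have $\s=\cl$ whenever $n$ is odd, $4\mid n$, or $n=2$.
\item[(b)] For $n=2m$ with $m\geq3$ odd, $\s$ has exactly two irreducible
components. One is $\cl$, of dimension $n+2$. The other, of dimension $n+1$, is
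\[
M:=\{(a,b)\in V_m\times V_m\mid x_m(b)=x_m(a)\}.
\]
\end{itemize}
\end{thm}

\begin{proof}
If $n$ is odd or $4\mid n$, then Propositions \ref{prop:upper} and
\ref{prop:closure} give $\s\subseteq\Gamma\cup L=\cl\subseteq\s$.

Now let $n=2m$ with $m\geq1$ odd, and define $M$ as in (b). The same
propositions give $\s\subseteq\Gamma\cup L\cup M=\cl\cup M$. Conversely, if
$(a,b)\in M$, then $(a,-a)$ and $(-a,b)$ both lie in $L\subseteq\s$, and so
$(a,b)\in\s$ by transitivity. Hence
\[
\s=\cl\cup M.
\]

If $m=1$, a pair in $M\setminus L$ consists of two linear polynomials with the
same nonzero slope. They are translates of each other, so $M\subseteq\cl$.
This completes (a).

If $m\geq3$, the pair $(z^m,z^m+1)\in M$ is not in $L$. Nor is it in $\Gamma$:
in an equation $(z+t)^m=z^m+1$, the coefficient of $z^{m-1}$ would force
$t=0$, which is absurd. Thus $M\not\subseteq\cl$. As $M$ is a linear space of
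dimension $2m+1=n+1<\dim\cl$, this proves (b).
\end{proof}

A subalgebra of $\kk[V_n]^{\Ga}$ is \emph{separating} if the equations
$g(a)=g(b)$, with $g$ in the subalgebra, already define $\s$. The following
consequence is drawn as in \cite[Proposition 2.6 and Corollary 3.3]{DKo}.

\begin{cor}
For $n=2m$ with $m\geq3$ odd, no separating subalgebra of $\kk[V_n]^{\Ga}$ is
a polynomial ring.
\end{cor}

\begin{proof}
A polynomial over $\kk[V_n]^{\Ga}$ with the root $x_1$ has all the $x_1+tx_0$
as roots, so it is zero. Hence $\kk[V_n]^{\Ga}$ has transcendence degree at
most $n$, and a polynomial separating algebra would define $\s$ by at most $n$
equations. By Krull's theorem (see \cite[Theorem 10.2]{Eisenbud}), each
component of $\s$ would have codimension at most $n$ in $V_n\times V_n$. But
$M$ has codimension $n+1$.
\end{proof}

\section{Proof of Proposition \ref{prop:closure}}\label{sec:closure}

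For $t\in\kk$, let $\Gamma_t:=\{(p,t*p)\mid p\in V_n\}$, a linear space of
dimension $n+1$, and put $\Gamma_\infty:=L$. We give a basis of $\Gamma_t$
which depends polynomially on $u=1/t$ and remains a basis at $u=0$.

\begin{proof}[Proof of Proposition \ref{prop:closure}]
For $0\le i\le n$, write $j=n-i$ and $k=\min(i,j)$, and define
\[
w_i(u):=\Big(u^{i-k}z^i(1-uz)^j,\ \ u^{j-k}(-z)^j(1+uz)^i\Big)\in V_n\times V_n.
\]
Let $u\neq0$. The substitution $z\mapsto z+1/u$ turns the first entry of
$w_i(u)$ into the second, so $w_i(u)\in\Gamma_{1/u}$. The first entries vanish
at $z=0$ to the distinct orders $0,\ldots,n$, so $w_0(u),\ldots,w_n(u)$ form a
basis of $\Gamma_{1/u}$. At $u=0$, we find
\[
w_i(0)=\begin{cases}
(z^i,0)&\text{if }i<j,\\
(z^m,(-z)^m)&\text{if }i=j,\\
(0,(-z)^j)&\text{if }i>j,
\end{cases}
\]
and these vectors form a basis of $L=\Gamma_\infty$.

Every point of $L$ is therefore the value at $u=0$ of a polynomial curve
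$\sum_ic_iw_i(u)$ which lies in $\Gamma$ for $u\neq0$. Hence
$\Gamma\cup L\subseteq\cl$.

It remains to see that $\Gamma\cup L$ is closed. The set
\[
E:=\{(t,(a,b))\in\PP^1\times(V_n\times V_n)\mid(a,b)\in\Gamma_t\}
\]
is closed, since over the chart $t\neq\infty$ it is given by $b=t*a$, and over
the chart $t\neq0$, with coordinate $u=1/t$, it is given by
\[
(a,b)\wedge w_0(u)\wedge\cdots\wedge w_n(u)=0.
\]
Projection along $\PP^1$ is a closed map, and it sends $E$ onto
$\Gamma\cup L$.
\end{proof}

\begin{rmk}
Up to scalars, the first entries of the $w_i(1/t)$ are the Bernstein
polynomials for the interval $[0,t]$. The relation $w_i(u)\in\Gamma_{1/u}$ is
the Bruhat factorization of an upper unitriangular $2\times2$ matrix with
respect to the lower triangular group, written out on monomials. In this
sense, the present section is an elementary form of the $\SL_2$ approach of
\cite[Section 7]{DKr}, where $L$ and $M$ are called $C_\sigma$ and $C$. Taking
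limits of graphs of linear maps as subspaces of $V\times V$ is also a familiar
device (see, for example, \cite{Neretin}).
\end{rmk}

\begin{rmk}
The simplification does not depend on indecomposability. Let
$V=V_{n_1}\oplus\cdots\oplus V_{n_r}$, put $m_k:=\lfloor n_k/2\rfloor$, and
let $L$ be the direct sum of the spaces $L$ of the summands. Taking the bases
$w_i(u)$ of all summands together gives $\cl=\Gamma\cup L$ as above.

Let $(a,b)\in\s\setminus\Gamma$. Lemma \ref{lem:slice}, with $f$ and $s$ taken
from the $k$th summand, gives $a_k,b_k\in V_{m_k}$. For $n_k$ even, let
$\alpha_k$ and $\beta_k$ be the coefficients of $z^{m_k}$ in $a_k$ and $b_k$.
Proposition \ref{prop:upper}(b) gives $\alpha_k=\beta_k$ if $m_k$ is even.
Since multiplication of polynomials commutes with translation, it also applies
to the pair $(a_ka_l,b_kb_l)$ in $V_{n_k+n_l}$, and gives
$\alpha_k\alpha_l=\beta_k\beta_l$ if $m_k$ and $m_l$ are both odd (including
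$k=l$). So either $\beta_k=(-1)^{m_k}\alpha_k$ throughout, or
$\beta_k=\alpha_k$ throughout. Inside $\bigoplus_k(V_{m_k}\times V_{m_k})$, the
first condition defines $L$, and the second defines a subspace $M$. We have
$M\subseteq\s$ by transitivity through the point $((-1)^{m_k}a_k)_k$. This
recovers the equality $\s=\cl\cup M$ of \cite[Section 7]{DKr}.
\end{rmk}

\end{document}
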